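\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,lmargin=2.5cm,rmargin=2.5cm,tmargin=3cm,bmargin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\QNA}{QNA}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
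\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Ball coverings and renormings with Lindenstrauss property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use ball coverings in dual spaces to address the problem of whether every Banach space can be renormed to have Lindenstrauss property A. We first show that if a Banach space $X$, of any density, has property A, then every weak$^*$ compact metrizable subset of $X^*\setminus\{0\}$ is covered by finitely many balls which miss the origin. Assuming $\bb=\omega_1$, a consequence of the continuum hypothesis, we then answer the problem in the negative: there is a scattered compact space $K$ such that no nonseparable subspace of $C(K)$ has an equivalent norm with property A. One range space, namely any locally uniformly rotund renorming of $c_0$, witnesses this for all subspaces and all norms. Earlier examples excluded only the stronger property $\alpha$ of W.~Schachermayer. As an application, the problem for spaces of density $\omega_1$ is independent of ZFC, relative to the consistency of a supercompact cardinal.
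\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Banach space $X$ has \emph{property A} if, for every Banach space $Y$, the norm-attaining operators are dense in the space of bounded linear operators from $X$ to $Y$. Symmetrically, $Y$ has \emph{property B} if this density holds for every domain $X$. Both notions are due to J.~Lindenstrauss \cite{L1963}, and both depend on the norm. For example, $c_0$ and $L_1[0,1]$ fail property A in their usual norms, whereas spaces with the Radon--Nikod\'ym property have it in every equivalent norm, by a theorem of J.~Bourgain \cite{B1977}. We refer to the survey \cite{A2006} for background.

J.~R.~Partington proved in \cite{P1982} that every Banach space can be renormed to have property B. This leads to the problem studied here:
\begin{center}
\emph{Does every Banach space admit an equivalent norm with property A?}
\end{center}
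The known positive results rest on \emph{property $\alpha$} (see Definition~\ref{def:alpha}), a sufficient condition for property A introduced by W.~Schachermayer \cite{S1983}. He showed that every weakly compactly generated space can be renormed to have property $\alpha$. B.~V.~Godun and S.~L.~Troyanski \cite{GT1993} extended this to all spaces having a biorthogonal system whose cardinality is the density of the space.

This method has a limit. Nonseparable spaces without uncountable biorthogonal systems were constructed by S.~Shelah under $\diamondsuit$ \cite{Sh1985}, by K.~Kunen under the continuum hypothesis (see \cite{N1984}), and by S.~Todorcevic under $\bb=\omega_1$ \cite{T1989}. The spaces of Shelah and Kunen admit no equivalent norm with property $\alpha$ (see \cite{S1983,GT1993,JM1997}). However, property A is weaker than property $\alpha$, and to the best of our knowledge no space was known, under any set-theoretic hypothesis, to fail property A in all equivalent norms.

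The difficulty is to find a suitable necessary condition. The classical one says that if $X$ has property A and admits an equivalent locally uniformly rotund (LUR) norm, then $B_X$ is the closed convex hull of its strongly exposed points \cite[Theorem~2]{L1963}. It cannot rule out all equivalent norms, since the LUR norm in its hypothesis satisfies its conclusion.

Our approach comes from the work of J.~Langemets, E.~M\~ottus and N.~Saealle \cite{LMS2026} on the ball-covering property. Their key idea is to trade a slice of $B_X$ for a ball in $X^*$ with a distant center, so that a determining sequence of slices becomes a covering of $S_{X^*}$. One consequence, which also follows from \cite{GLM2019}, is that if a separable space $X$ has property A, then $S_{X^*}$ is covered by countably many balls staying at distance almost $1$ from the origin. No such covering exists when $X$ is nonseparable. Our first result (see Theorem~\ref{thm:cover}) shows that the metrizable parts of the dual can still be covered.

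\begin{thmA}
Let $X$ be a Banach space with property A, and let $D\subset X^*$ be weak$^*$ compact and metrizable.
\begin{itemize}
\item For every $a\in[0,1)$, the set $D\cap S_{X^*}$ is covered by countably many balls $B(g_n,r_n)$ with $\|g_n\|\geq r_n+a$.
\item If $0\notin D$, then $D$ is covered by finitely many balls which miss the origin.
\end{itemize}
\end{thmA}

The proof needs no renorming hypothesis on $X$. Its conclusion is well suited to arbitrary equivalent norms, because the closed balls of every dual norm are weak$^*$ closed. We build a space whose dual contains $\omega_1$ many weak$^*$ null sequences that accumulate too richly to be covered in the way property A requires. This gives our main result (see Theorem~\ref{thm:main}). Here $\bb$ is the bounding number. The hypothesis $\bb=\omega_1$ follows from the continuum hypothesis, and is also consistent with a large continuum.

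\begin{thmB}
Assume $\bb=\omega_1$. There is a scattered compact space $K$, with $C(K)$ of density $\omega_1$, such that $C(K)$ admits no equivalent norm with property A. Moreover, let $Z$ be any nonseparable closed subspace of $C(K)$, endowed with any equivalent norm, and let $Y$ be any LUR space containing an isomorphic copy of $c_0$. Then the norm-attaining operators from $Z$ to $Y$ are not dense.
\end{thmB}

The compact space is a modification of the one of S.~Todorcevic \cite[Chapter~2]{T1989}, which in turn descends from the line of I.~Juh\'asz, K.~Kunen and M.~E.~Rudin \cite{JKR1976}. As in those constructions, we refine a separable metric topology to a locally compact one. The additional feature is a partition of the space into countable sets which are dense in the metric topology, but closed and discrete in the refined one.

At density $\omega_1$ an extra axiom cannot be avoided. Combining Theorem~B with results of \cite{GT1993} and \cite{T2006}, we obtain the following (see Theorem~\ref{thm:indep}).

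\begin{thmC}
The statement ``every Banach space of density $\omega_1$ admits an equivalent norm with property A'' fails under $\bb=\omega_1$ and holds under Martin's Maximum.
\end{thmC}

Thus the problem has no positive solution in ZFC, provided that ZFC is consistent. We do not obtain a counterexample of larger density in ZFC alone (see Question~\ref{q:zfc}).

Section~\ref{sec:prelim} gathers the definitions and the results that we quote. In Section~\ref{sec:main} we establish the covering theorem, construct the compact space, and prove Theorem~B. Section~\ref{sec:appl} contains the applications to subspaces of $C(K)$ and to spaces of density $\omega_1$.

\section{Notation and preliminary results}\label{sec:prelim}

Here we recall what is needed about norm-attaining operators, state the passage from slices to balls, and list three tools from set theory.

\subsection{General notation}

Scalars are real, except in Remark~\ref{rem:complex}. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$. The symbol $B(x,r)$ denotes an open ball, and $\mathcal L(X,Y)$ is the space of bounded linear operators from $X$ to $Y$. The \emph{density} of $X$ is the least cardinality of a dense subset. A \emph{biorthogonal system} is a family $(x_i,x_i^*)$ in $X\times X^*$ with $x_i^*(x_i)=1$ and $x_i^*(x_j)=0$ for $i\neq j$.

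A space $Y$ is \emph{LUR} if $y_n\to y$ whenever $y\in S_Y$, $y_n\in B_Y$ and $\|y+y_n\|\to2$. By Kadec's theorem, every separable Banach space has an equivalent LUR norm \cite[Theorem~II.2.6]{DGZ1993}.

\subsection{Norm-attaining operators}

Let $\NA(X,Y)$ be the set of all $T\in\mathcal L(X,Y)$ such that $T(B_X)$ contains a vector of norm $\|T\|$. Our proofs apply equally to the larger set $\QNA(X,Y)$ of \emph{quasi norm-attaining} operators \cite{CCJM2022}, for which one asks only that the closure of $T(B_X)$ contain such a vector.

\begin{definition}[\cite{S1983}]\label{def:alpha}
A Banach space $X$ has \emph{property $\alpha$} if there is a family $(x_i,x_i^*)$ in $S_X\times S_{X^*}$ such that $x_i^*(x_i)=1$ for all $i$, $\sup_{i\neq j}|x_i^*(x_j)|<1$, and $B_X$ is the closed absolutely convex hull of the vectors $x_i$.
\end{definition}

The following results will be used only in Section~\ref{sec:appl}.

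\begin{theorem}\label{thm:known}
Let $X$ be a nonzero Banach space.
\begin{enumerate}
\item[(a)] Property $\alpha$ implies property A. If $X$ is separable, then it has an equivalent norm with property $\alpha$ \textup{\cite{S1983}}.
\item[(b)] If $X$ is nonseparable and has a biorthogonal system whose cardinality is the density of $X$, then it has an equivalent norm with property $\alpha$ \textup{\cite{GT1993}}.
\item[(c)] Under Martin's Maximum, if $X$ is nonseparable, then it has an uncountable biorthogonal system \textup{\cite{T2006}}.
\end{enumerate}
\end{theorem}

\subsection{Slices and ball coverings}

For $u\in S_{X^*}$ and $\delta>0$ we consider the slice
\[
S(u,\delta):=\{z\in B_X: u(z)>1-\delta\}.
\]
Following \cite{GLM2019}, one writes $\bc(X^*)=1$ if, for every $a\in[0,1)$, the sphere $S_{X^*}$ is covered by countably many balls $B(g_n,r_n)$ with $\|g_n\|\geq r_n+a$. The next lemma isolates the computation behind \cite[Theorem~A]{LMS2026}: the functionals which are large on a given slice all lie in one ball with a distant center.

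\begin{lemma}[cf.\ \cite{LMS2026}]\label{lem:slice-ball}
Let $u\in S_{X^*}$, let $\delta,b,M>0$, and put $m:=(M+b)/\delta$. If $k\in X^*$ satisfies $\|k\|\leq M$ and $k(z)\geq b$ for all $z\in S(u,\delta)$, then
\[
\|mu-k\|\leq m-b.
\]
\end{lemma}

\begin{proof}
Let $z\in B_X$. If $z\in S(u,\delta)$, then $(mu-k)(z)\leq m-b$ by assumption. Otherwise $(mu-k)(z)\leq m(1-\delta)+M=m-b$.
\end{proof}

\subsection{Set-theoretic tools}

We write $\omega=\{0,1,2,\dots\}$, and $\omega_1$ for the first uncountable ordinal. An ordinal is identified with the set of smaller ordinals. For $\varphi,\psi\colon\omega\to\omega$, the relation $\varphi\leq^*\psi$ means that $\varphi(m)\leq\psi(m)$ for all but finitely many $m$. Every countable family of such functions has a $\leq^*$-upper bound. The hypothesis $\bb=\omega_1$ says that some family of cardinality $\omega_1$ has none. It will enter only through the following standard fact.

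\begin{lemma}\label{lem:scale}
Assume $\bb=\omega_1$. There are functions $\sigma_\beta\colon\omega\to\omega$, $\beta<\omega_1$, with the following property. For every $\psi\colon\omega\to\omega$ there is $\beta_0<\omega_1$ such that the set
\[
\{m\in\omega:\psi(m)\leq\sigma_\lambda(m)\text{ for all }\lambda\in\Lambda\}
\]
is infinite for every finite $\Lambda\subset\omega_1\setminus\beta_0$.
\end{lemma}

\begin{proof}
Let $\{\varphi_\beta:\beta<\omega_1\}$ be unbounded, and let $\sigma_\beta$ be a $\leq^*$-upper bound of $\{\varphi_\alpha:\alpha\leq\beta\}$. Given $\psi$, choose $\beta_0$ such that $\psi(m)<\varphi_{\beta_0}(m)$ for infinitely many $m$. All but finitely many of these $m$ belong to the displayed set.
\end{proof}

The other two tools are theorems of ZFC; see \cite[Chapter~II, Sections~1 and~5]{K1980}.

\begin{lemma}\label{lem:zfc}
\mbox{}
\begin{enumerate}
\item[(a)] \textup{($\Delta$-system lemma)} If $I$ is uncountable and the sets $E_\alpha$, $\alpha\in I$, are finite, then there are an uncountable $I'\subset I$ and a finite set $R$ with $E_\alpha\cap E_\beta=R$ for all distinct $\alpha,\beta\in I'$.
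\item[(b)] There are injective maps $e_\beta\colon\beta\to\omega$, $\beta<\omega_1$, such that $\{\alpha<\gamma:e_\beta(\alpha)\neq e_\gamma(\alpha)\}$ is finite whenever $\gamma\leq\beta<\omega_1$.
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

We proceed in three stages. First we show, in ZFC, that density of norm-attaining operators produces ball coverings in the dual (see Proposition~\ref{prop:local}). Next we construct a locally compact space $\Omega$ and prove an accumulation property of its point masses (see Proposition~\ref{prop:acc}). Finally we show that the two are incompatible for every equivalent norm (see Theorem~\ref{thm:main}).

\subsection{Ball coverings in duals of spaces with property A}

The first part of the next proof adapts the argument of \cite[Theorem~2]{L1963}. The identity of $X$ is replaced by the restriction map into $C(D)$, so rotundity is required only of the latter space.

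\begin{proposition}\label{prop:local}
Let $X$ be a Banach space, let $D\subset X^*$ be weak$^*$ compact, and let $Y$ be an LUR space containing an isomorphic copy of $C(D)$. Suppose that $\QNA(X,Y)$ is dense in $\mathcal L(X,Y)$. Then, for every $h\in D$ and $0\leq a<\|h\|$, there is a ball $B(g,r)$ in $X^*$ with $\|g\|=r+a$ which contains a relative weak$^*$ neighborhood of $h$ in $D$.
\end{proposition}

\begin{proof}
Put $M:=\sup_{k\in D}\|k\|<\infty$, and define $P\colon X\to C(D)$ by $(Pz)(k):=k(z)$. Fix $\varepsilon>0$ with
\[
b:=\|h\|-2\varepsilon>a.
\]
Let $\one\in C(D)$ be the constant function. Take an isomorphic embedding $J\colon C(D)\to Y$ with $\|J\one\|=1$, and $c>0$ with $\|J\varphi\|\geq c\|\varphi\|_\infty$ for all $\varphi\in C(D)$. Choose $\kappa\in(0,1)$ and $\eta>0$ such that
\[
2\kappa M\|J\|\leq\frac\varepsilon8,\qquad
\eta\leq\min\Bigl\{\frac\varepsilon8,\frac{c\kappa\varepsilon}8\Bigr\},
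\]
and define $T\in\mathcal L(X,Y)$ by
\[
Tz:=J\bigl((1-\kappa)h(z)\one+\kappa Pz\bigr).
\]
The function $\varphi=(1-\kappa)h(z)\one+\kappa Pz$ satisfies $\varphi(h)=h(z)$. Hence $\kappa Pz=\varphi-(1-\kappa)\varphi(h)\one$, which gives
\begin{equation}\label{eq:lower}
\|Pz\|_\infty\leq\frac2{c\kappa}\|Tz\|\qquad(z\in X).
\end{equation}

Pick $R\in\QNA(X,Y)$ with $\|R-T\|<\eta$. Since $Tz-h(z)J\one=\kappa J(Pz-h(z)\one)$, we have
\begin{equation}\label{eq:rankone}
\|Rz-h(z)J\one\|\leq\eta+2\kappa M\|J\|\leq\frac\varepsilon4\qquad(z\in B_X).
\end{equation}
In particular, $\|R\|\geq\|h\|-\varepsilon/4>0$. Take $v$ in the closure of $R(B_X)$ with $\|v\|=\|R\|$, and $x\in B_X$ with $\|Rx-v\|<\eta$. Changing the signs of both $x$ and $v$ if necessary, we may assume that $h(x)\geq0$. By \eqref{eq:rankone},
\begin{equation}\label{eq:hx}
h(x)\geq\|Rx\|-\frac\varepsilon4\geq\|R\|-\eta-\frac\varepsilon4>\|h\|-\varepsilon.
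\end{equation}

Choose $y^*\in S_{Y^*}$ with $y^*(v)=\|R\|$, and put $u:=R^*y^*/\|R\|$. Then $u\in S_{X^*}$, because $v$ lies in the closure of $R(B_X)$. If $z\in S(u,\delta)$, then $\|Rz\|\leq\|R\|$ and
\[
\|Rz+v\|\geq y^*(Rz+v)>(2-\delta)\|R\|.
\]
As $Y$ is LUR, we can therefore fix $\delta\in(0,1)$ such that $\|Rz-v\|<\eta$ for all $z\in S(u,\delta)$. For these $z$ we get $\|T(z-x)\|\leq\|R(z-x)\|+2\eta<4\eta$, and \eqref{eq:lower} yields
\begin{equation}\label{eq:osc}
|k(z)-k(x)|\leq\frac{8\eta}{c\kappa}\leq\varepsilon\qquad(k\in D,\ z\in S(u,\delta)).
\end{equation}

It remains to convert the slice into a ball. By \eqref{eq:hx}, the set
\[
U:=\{k\in D:k(x)>\|h\|-\varepsilon\}
\]
is a relative weak$^*$ neighborhood of $h$. By \eqref{eq:osc}, every $k\in U$ is at least $b$ on $S(u,\delta)$. With $m:=(M+b)/\delta>a$, Lemma~\ref{lem:slice-ball} gives $\|mu-k\|\leq m-b<m-a$ for all $k\in U$. Thus $g:=mu$ and $r:=m-a$ are as required.
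\end{proof}

\begin{theorem}\label{thm:cover}
Let $X$ have property A, and let $D\subset X^*$ be weak$^*$ compact and metrizable.
\begin{enumerate}
\item[(a)] For every $a\in[0,1)$, the set $D\cap S_{X^*}$ is covered by countably many balls $B(g_n,r_n)$ with $\|g_n\|\geq r_n+a$.
\item[(b)] If $0\notin D$, then $D$ is covered by finitely many balls which miss the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $C(D)$ is separable, so Proposition~\ref{prop:local} applies with $Y$ an LUR renorming of $C(D)$. For (a), apply it at each point of $D\cap S_{X^*}$ and use that this set is weak$^*$ Lindel\"of. For (b), apply it with $a=0$ at each point of $D$ and use compactness.
\end{proof}

\begin{remark}
If $X$ is separable, the choice $D=B_{X^*}$ recovers the fact that property A implies $\bc(X^*)=1$ \cite[Section~3.2]{LMS2026}. Metrizability cannot simply be dropped. Indeed, $\ell_1(\omega_1)$ has property A, but the dual sphere of a nonseparable space is never covered by countably many balls missing the origin \cite[Remark~11.2]{GLM2019}.
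\end{remark}

For the counterexample we need only the case of a convergent sequence.

\begin{corollary}\label{cor:seq}
Let $Y$ be an LUR space containing an isomorphic copy of $c_0$, and suppose that $\QNA(X,Y)$ is dense in $\mathcal L(X,Y)$. Then, for every weak$^*$ null sequence $(h_n)$ in $X^*$ and every $f\in X^*\setminus\{0\}$, there is $g\in X^*$ such that
\[
\limsup_{n\to\infty}\|g+h_n\|<\|g+f\|.
\]
\end{corollary}

\begin{proof}
The set $D:=\{f\}\cup\{f-h_n:n\in\omega\}$ is weak$^*$ compact. The map $\varphi\mapsto(\varphi(f-h_n))_n$ embeds $C(D)$ isometrically into the space of convergent sequences, which is isomorphic to $c_0$. Proposition~\ref{prop:local}, with $h=f$ and $a=\|f\|/2$, gives a ball $B(g_0,r)$ with $\|g_0\|>r$ that contains $f-h_n$ for all large $n$. Take $g:=g_0-f$.
\end{proof}

\subsection{A locally compact space}\label{sub:space}

For the rest of this section we assume $\bb=\omega_1$, and we fix families $(\sigma_\beta)$ and $(e_\beta)$ as in Lemmas~\ref{lem:scale} and~\ref{lem:zfc}.

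Let $2^\omega$ be the Cantor set. For $p\in2^\omega$ and $m\in\omega$, let $p|m$ be the string of the first $m$ coordinates of $p$, and put $[p]_m:=\{q\in2^\omega:q|m=p|m\}$. Choose points $r_\alpha\in2^\omega$, $\alpha<\omega_1$, any two of which differ in infinitely many coordinates. Define
\[
L_\alpha^n:=\{p\in2^\omega:p(j)=r_\alpha(j)\text{ for all }j\geq n\},\qquad
L_\alpha:=\bigcup_{n\in\omega}L_\alpha^n,\qquad
\Omega:=\bigcup_{\alpha<\omega_1}L_\alpha.
\]
The sets $L_\alpha^n$ are finite and increase with $n$. The sets $L_\alpha$ are countably infinite and pairwise disjoint, and every cofinite subset of $L_\alpha$ is dense in $2^\omega$. If $p\in L_\alpha$, we call $\lev(p):=\alpha$ the \emph{level} of $p$. We also write $\Omega_\gamma:=\bigcup_{\alpha<\gamma}L_\alpha$.

For $y\in L_\beta$ and $m\in\omega$, put
\begin{equation}\label{eq:H}
H_m(y):=[y]_m\cap\bigcup\bigl\{L_\alpha^{\sigma_\beta(m)}:\alpha<\beta,\ m\leq e_\beta(\alpha)\leq\sigma_\beta(m)\bigr\}.
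\end{equation}
This set is finite, since $e_\beta$ is injective. The upper bounds in \eqref{eq:H} follow the idea of \cite{T1989}. The lower bound $m\leq e_\beta(\alpha)$ will keep each level closed and discrete.

\begin{lemma}\label{lem:top}
There is a locally compact, Hausdorff, scattered topology on $\Omega$ such that:
\begin{enumerate}
\item[(a)] each $\Omega_\gamma$, $\gamma<\omega_1$, is open, and each point has a countable base of compact open neighborhoods;
\item[(b)] every compact set is countable and has finite intersection with each $L_\alpha$;
\item[(c)] if $y\in\Omega$, $A\subset\omega$ is infinite, and $p_m\in H_m(y)$ for $m\in A$, then $(p_m)_{m\in A}$ converges to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $\lev(y)$ we define sets $V(y)$ such that
\begin{equation}\label{eq:V}
y\in V(y)\subset\{y\}\cup\Omega_{\lev(y)}
\qquad\text{and}\qquad
V(y)\cap L_\alpha\text{ is finite for all }\alpha<\omega_1.
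\end{equation}
We abbreviate $V_j(y):=V(y)\cap[y]_j$.

Let $y\in L_\beta$, and suppose that $V(p)$ has been defined for all $p\in\Omega_\beta$. Let $m\in\omega$ and $p\in H_m(y)$. The set
\[
V(p)\cap\bigcup\{L_\alpha:\alpha<\beta,\ e_\beta(\alpha)<m\}
\]
is finite by \eqref{eq:V}, and it does not contain $p$ by \eqref{eq:H}. Hence it is disjoint from $V_{j(m,p)}(p)$ for some $j(m,p)\geq m$. Put
\[
W_m(y):=\bigcup_{p\in H_m(y)}V_{j(m,p)}(p),\qquad
V(y):=\{y\}\cup\bigcup_{m\in\omega}W_m(y).
\]
The first part of \eqref{eq:V} is clear, and it implies the second part for $\alpha\geq\beta$. If $\alpha<\beta$, then $L_\alpha$ has finite intersection with each $W_m(y)$, and it misses $W_m(y)$ when $m>e_\beta(\alpha)$. So \eqref{eq:V} holds. Since $p\in[y]_m$ and $j(m,p)\geq m$, we also have
\begin{equation}\label{eq:W}
H_m(y)\subset W_m(y)\subset V_m(y)\qquad(m\in\omega).
\end{equation}

Declare $O\subset\Omega$ to be open if for every $y\in O$ there is $j$ with $V_j(y)\subset O$. This defines a topology in which each set $[p]_j\cap\Omega$ is clopen. In particular, it is Hausdorff.

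We show by induction on $\lev(y)$ that $V(y)$, and hence each $V_j(y)$, is open and compact. By the induction hypothesis, the sets $W_m(y)$ are open and compact. Every point of $V(y)$ other than $y$ lies in one of them, and $V_0(y)=V(y)$, so $V(y)$ is open. Given an open cover of $V(y)$, one of its members contains some $V_j(y)$. By \eqref{eq:W}, the rest of $V(y)$ lies in the compact set $\bigcup_{m<j}W_m(y)$. So $V(y)$ is compact.

Thus $(V_j(y))_{j\in\omega}$ is a base of compact open neighborhoods of $y$. Now (a) and (b) follow from \eqref{eq:V}, since a compact set is covered by finitely many sets $V(y)$, and (c) follows from \eqref{eq:W}. Finally, in any nonempty subset of $\Omega$, a point of least level is isolated by \eqref{eq:V}. Hence $\Omega$ is scattered.
\end{proof}

From now on $\Omega$ carries this topology. Let $K$ be its one-point compactification, which is again scattered. Let $C_0(\Omega)$ be the space of continuous functions on $\Omega$ vanishing at infinity, and let $\delta_p$ denote evaluation at $p$.

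\begin{lemma}\label{lem:C0}
\mbox{}
\begin{enumerate}
\item[(a)] $C_0(\Omega)^*=\ell_1(\Omega)$.
\item[(b)] For every $\alpha<\omega_1$, the family $(\delta_p)_{p\in L_\alpha}$, enumerated without repetitions, is a weak$^*$ null sequence.
\item[(c)] A closed subspace of $C_0(\Omega)$ is separable if and only if there is $\gamma<\omega_1$ such that all its elements vanish outside $\Omega_\gamma$.
\item[(d)] $C_0(\Omega)$ has density $\omega_1$ and is isomorphic to $C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite Radon measure on $\Omega$ is concentrated on a $\sigma$-compact set, which is countable by Lemma~\ref{lem:top}(b). This gives (a).

For $x\in C_0(\Omega)$ and $\varepsilon>0$, the set $\{|x|\geq\varepsilon\}$ is compact. By Lemma~\ref{lem:top}(b), this proves (b), and it shows that $x$ vanishes outside a countable set. The necessity in (c) follows. For the sufficiency, the functions vanishing outside the open set $\Omega_\gamma$ form a copy of $C_0(\Omega_\gamma)$, which is separable because $\Omega_\gamma$ is second countable.

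By (c), the space $C_0(\Omega)$ is nonseparable and is a union of $\omega_1$ separable subspaces, so its density is $\omega_1$. The set $L_0=\Omega_1$ is open, and it is closed and discrete by Lemma~\ref{lem:top}(b). Hence $C_0(\Omega)$ contains a complemented copy of $c_0$, and therefore $C_0(\Omega)\simeq C_0(\Omega)\oplus\mathbb R\simeq C(K)$.
\end{proof}

Call $\mu\in\ell_1(\Omega)$ \emph{rational} if it is a finite linear combination of point masses with rational coefficients. The next proposition is the purpose of the construction. Although each level tends to infinity, points chosen from different levels can be made to converge to a prescribed point, while the accompanying measures converge as well.

\begin{proposition}\label{prop:acc}
Let $I\subset\omega_1$ be uncountable. For each $\alpha\in I$, let $\mu_\alpha\in\ell_1(\Omega)$ be rational, let $F_\alpha\subset L_\alpha$ be finite, and let $y_\alpha\in\Omega$ satisfy $\lev(y_\alpha)\geq\alpha$. Then there is $\beta\in I$ such that $\mu_\beta+\delta_{y_\beta}$ is the weak$^*$ limit of a sequence from the set
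\[
\{\mu_\alpha+\delta_p:\alpha\in I,\ p\in L_\alpha\setminus F_\alpha\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: thinning out.} Apply the $\Delta$-system lemma to the sets
\[
E_\alpha:=\{\alpha\}\cup\{\lev(s):s\in\supp\mu_\alpha\}.
\]
After shrinking $I$, any two of them intersect in the same finite set $R$, and $I\cap R=\emptyset$. There are only countably many possibilities for the restriction of $\mu_\alpha$ to $\bigcup_{\lambda\in R}L_\lambda$, and for the finite list of its remaining coefficients. Shrinking $I$ again, and keeping it uncountable, we may assume that
\begin{equation}\label{eq:mu}
\mu_\alpha=\rho+\sum_{i=1}^kc_i\delta_{s_i(\alpha)}\qquad(\alpha\in I),
\end{equation}
where $\rho$, $k\geq0$ and $c_1,\dots,c_k$ do not depend on $\alpha$, and where the sets
\[
G_\alpha:=E_\alpha\setminus R=\{\alpha,\lev(s_1(\alpha)),\dots,\lev(s_k(\alpha))\}
\]
are pairwise disjoint.

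\emph{Step 2: types.} For $m\in\omega$, the \emph{$m$-type} of $\alpha\in I$ is the tuple $(s_1(\alpha)|m,\dots,s_k(\alpha)|m)$. For each $m$ there are finitely many $m$-types. Call one of them \emph{frequent} if it is the $m$-type of infinitely many $\alpha\in I$. Since there are countably many types altogether, we obtain two facts.
\begin{itemize}
\item For all but countably many $\beta\in I$, the $m$-type of $\beta$ is frequent for every $m$.
\item There is $\gamma<\omega_1$ such that, for every $m$, every frequent $m$-type is the $m$-type of infinitely many $\alpha\in I$ with $G_\alpha\subset\gamma$.
\end{itemize}

\emph{Step 3: finitely many representatives for each $m$.} Let $m\in\omega$, let $t$ be a frequent $m$-type, and let $w\in\{0,1\}^m$. At most $m$ ordinals $\lambda<\gamma$ satisfy $e_\gamma(\lambda)<m$, and the sets $G_\alpha$ are disjoint. So we can choose $\alpha\in I$ of $m$-type $t$ with $G_\alpha\subset\gamma$ and $e_\gamma(\lambda)\geq m$ for all $\lambda\in G_\alpha$. Since $L_\alpha\setminus F_\alpha$ is dense in the Cantor set, we can then choose $p\in L_\alpha\setminus F_\alpha$ with $p|m=w$. We call $(\alpha,p)$ the \emph{representative} of $(m,t,w)$.

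For a fixed $m$, only finitely many representatives have been chosen. Hence there is $\psi(m)\in\omega$ such that, for each of these pairs $(\alpha,p)$ and each $q\in\{p,s_1(\alpha),\dots,s_k(\alpha)\}$, the level $\lambda=\lev(q)$ satisfies
\begin{equation}\label{eq:psi}
\lambda<\gamma,\qquad m\leq e_\gamma(\lambda)\leq\psi(m),\qquad q\in L_\lambda^{\psi(m)}.
\end{equation}

\emph{Step 4: the choice of $\beta$.} Let $\beta_0$ be given by Lemma~\ref{lem:scale} for the function $\psi$. We may assume that $\beta_0\geq\gamma$. Only countably many of the disjoint sets $G_\beta$ meet $\beta_0$. So there is $\beta\in I$ with $G_\beta\cap\beta_0=\emptyset$ whose $m$-type is frequent for every $m$. Put
\[
z_0:=y_\beta,\qquad z_i:=s_i(\beta)\quad(1\leq i\leq k),\qquad
\lambda_i:=\lev(z_i)\quad(0\leq i\leq k).
\]
Then $\lambda_i\geq\beta_0$ for all $i$; for $i=0$ this holds because $\lev(y_\beta)\geq\beta\in G_\beta$. By Lemma~\ref{lem:zfc}(b), there is $m_0$ such that
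\begin{equation}\label{eq:coh}
e_{\lambda_i}(\lambda)=e_\gamma(\lambda)\qquad\text{whenever }0\leq i\leq k,\ \lambda<\gamma\text{ and }e_\gamma(\lambda)\geq m_0.
\end{equation}
By the choice of $\beta_0$, the set
\[
A:=\{m\geq m_0:\psi(m)\leq\sigma_{\lambda_i}(m)\text{ for }0\leq i\leq k\}
\]
is infinite.

\emph{Step 5: convergence.} For $m\in A$, let $(\alpha_m,p_m)$ be the representative of $(m,t,y_\beta|m)$, where $t$ is the $m$-type of $\beta$. Put $q_{0,m}:=p_m$ and $q_{i,m}:=s_i(\alpha_m)$ for $1\leq i\leq k$. Fix $0\leq i\leq k$, and let $\lambda:=\lev(q_{i,m})$. By construction $q_{i,m}\in[z_i]_m$. By \eqref{eq:psi}, \eqref{eq:coh} and the definition of $A$,
\[
\lambda<\lambda_i,\qquad m\leq e_{\lambda_i}(\lambda)\leq\sigma_{\lambda_i}(m),\qquad q_{i,m}\in L_\lambda^{\sigma_{\lambda_i}(m)}.
\]
In other words, $q_{i,m}\in H_m(z_i)$. By Lemma~\ref{lem:top}(c), $q_{i,m}\to z_i$ as $m\to\infty$ in $A$. In view of \eqref{eq:mu}, this shows that $\mu_{\alpha_m}+\delta_{p_m}\to\mu_\beta+\delta_{y_\beta}$ in the weak$^*$ topology.
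\end{proof}

\subsection{The failure of property A in all equivalent norms}

Since $\NA(Z,Y)\subset\QNA(Z,Y)$, the following theorem and Lemma~\ref{lem:C0}(d) give Theorem~B.

\begin{theorem}\label{thm:main}
Assume $\bb=\omega_1$. Let $Z$ be a nonseparable closed subspace of $C(K)$, endowed with an equivalent norm $\nn{\cdot}$, and let $Y$ be an LUR space containing an isomorphic copy of $c_0$. Then $\QNA(Z,Y)$ is not dense in $\mathcal L(Z,Y)$. In particular, $(Z,\nn{\cdot})$ fails property A.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:C0}(d), we may regard $Z$ as a subspace of $C_0(\Omega)$. For $\mu\in\ell_1(\Omega)$, let
\[
N(\mu):=\sup\{\mu(z):z\in Z,\ \nn{z}\leq1\}.
\]
This is the norm of $\mu|_Z$ in the dual of $(Z,\nn{\cdot})$. The seminorm $N$ is norm continuous and weak$^*$ lower semicontinuous on $\ell_1(\Omega)$. By the Hahn--Banach theorem and Lemma~\ref{lem:C0}(a), every element of $Z^*$ has the form $\mu|_Z$.

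Suppose that $\QNA(Z,Y)$ is dense, and fix $\alpha<\omega_1$. As $Z$ is nonseparable, Lemma~\ref{lem:C0}(c) provides $y_\alpha\in\Omega$ with $\lev(y_\alpha)\geq\alpha$ and $\delta_{y_\alpha}|_Z\neq0$. We apply Corollary~\ref{cor:seq} to this functional and to the sequence $(\delta_p|_Z)_{p\in L_\alpha}$, which is weak$^*$ null by Lemma~\ref{lem:C0}(b). We obtain $\mu_\alpha\in\ell_1(\Omega)$ such that
\[
\limsup_{p\in L_\alpha}N(\mu_\alpha+\delta_p)<N(\mu_\alpha+\delta_{y_\alpha}).
\]
Both sides are Lipschitz functions of $\mu_\alpha$, so we may take $\mu_\alpha$ rational. Choose $\theta_\alpha\in\mathbb Q$ and a finite set $F_\alpha\subset L_\alpha$ with
\begin{equation}\label{eq:sep}
N(\mu_\alpha+\delta_p)\leq\theta_\alpha<N(\mu_\alpha+\delta_{y_\alpha})\qquad(p\in L_\alpha\setminus F_\alpha).
\end{equation}

There are $\theta\in\mathbb Q$ and an uncountable $I\subset\omega_1$ such that $\theta_\alpha=\theta$ for all $\alpha\in I$. The weak$^*$ closed set $\{\mu:N(\mu)\leq\theta\}$ then contains $\mu_\alpha+\delta_p$ for all $\alpha\in I$ and $p\in L_\alpha\setminus F_\alpha$. By Proposition~\ref{prop:acc}, it contains $\mu_\beta+\delta_{y_\beta}$ for some $\beta\in I$. This contradicts \eqref{eq:sep}.

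For the last assertion, take for $Y$ an LUR renorming of $c_0$.
\end{proof}

\begin{remark}
The range space can be chosen almost isometric to $c_0$. Indeed, if $|\cdot|$ is an equivalent LUR norm on $c_0$, then so is $(\|\cdot\|_\infty^2+\varepsilon|\cdot|^2)^{1/2}$ for every $\varepsilon>0$. By contrast, $c_0$ with its usual norm has property B \cite{L1963}.
\end{remark}

\begin{remark}\label{rem:complex}
Theorems~\ref{thm:cover} and~\ref{thm:main} hold for complex spaces with the same proofs. One takes real parts in all inequalities involving values of functionals, replaces the change of sign before \eqref{eq:hx} by multiplication by a unimodular scalar, and uses coefficients in $\mathbb Q+i\mathbb Q$.
\end{remark}

\section{Applications to renorming problems}\label{sec:appl}

We now combine Theorem~\ref{thm:main} with the positive results quoted in Theorem~\ref{thm:known}.

\subsection{Subspaces of $C(K)$}

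For the compact space $K$ of Section~\ref{sub:space}, we can decide exactly which subspaces of $C(K)$ can be renormed to have property A.

\begin{corollary}\label{cor:subspaces}
Assume $\bb=\omega_1$, and fix an LUR renorming $Y$ of $c_0$. For a nonzero closed subspace $Z$ of $C(K)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is separable;
\item[(ii)] $Z$ has an equivalent norm with property $\alpha$;
\item[(iii)] $Z$ has an equivalent norm with property A;
\item[(iv)] $Z$ has an equivalent norm for which $\QNA(Z,Y)$ is dense in $\mathcal L(Z,Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:known}(a) gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(i) is Theorem~\ref{thm:main}.
\end{proof}

By Theorem~\ref{thm:known}(b), it follows that $C(K)$ has no uncountable biorthogonal system, like the original space of S.~Todorcevic. On the other hand, $C(K)\oplus\ell_2(\omega_1)$ has density $\omega_1$ and a biorthogonal system of that cardinality. Theorem~\ref{thm:known} therefore yields the following.

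\begin{corollary}
Assume $\bb=\omega_1$. There is a Banach space with property A having a complemented subspace which admits no equivalent norm with property A.
\end{corollary}

Our proof uses more than the absence of uncountable biorthogonal systems, since it relies on the null sequences $(\delta_p)_{p\in L_\alpha}$. In particular, it does not decide the following.

\begin{question}
If a Banach space has an equivalent norm with property A, must it have an equivalent norm with property $\alpha$?
\end{question}

\subsection{Spaces of density $\omega_1$}

\begin{theorem}\label{thm:indep}
The statement ``every Banach space of density $\omega_1$ admits an equivalent norm with property A'' fails under $\bb=\omega_1$ and holds under Martin's Maximum. Consequently, if ZFC is consistent with the existence of a supercompact cardinal, then the statement is independent of ZFC.
\end{theorem}

\begin{proof}
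Under $\bb=\omega_1$, the space $C(K)$ is a counterexample by Lemma~\ref{lem:C0}(d) and Theorem~\ref{thm:main}. Under Martin's Maximum, a space of density $\omega_1$ has a biorthogonal system of cardinality $\omega_1$ by Theorem~\ref{thm:known}(c). It then has an equivalent norm with property A by parts (b) and (a) of the same theorem. Finally, the continuum hypothesis is consistent with ZFC, and Martin's Maximum is consistent relative to a supercompact cardinal \cite{FMS1988}.
\end{proof}

By Theorem~\ref{thm:known}(b), any counterexample must lack biorthogonal systems of cardinality equal to its density. We do not know whether this can be achieved at some larger density without additional axioms.

\begin{question}\label{q:zfc}
Does ZFC prove that some Banach space admits no equivalent norm with property A?
\end{question}

\end{document}
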